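\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title{Hamiltonian vanishing cycles without Morse conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the first vanishing homology group of an arbitrary pyramidal involutive germ. For an integrable system it is always freely generated by vanishing cycles. For fewer commuting functions the same holds up to $2$-primary torsion. Garay proved freeness under two Morse conditions, and conjectured that they can almost always be reached by a deformation. We disprove this conjecture.
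\end{abstract}
\maketitle

\section*{Introduction}
The Milnor fibre of a function with an isolated critical point has a homology basis made of vanishing cycles. For a map with several components, the vanishing cycles usually satisfy relations. Garay \cite{G1} found that these relations disappear for certain germs
$$f=(f_1,\dots,f_k):(\C^{2n},0)\to(\C^k,0),\qquad 1\le k\le n,$$
which are \emph{involutive}, meaning that $\{f_i,f_j\}=0$ for all $i,j$.

A basic example is $f=(p_1,g(q_2,p_2))$, where $g$ has an isolated critical point. The special fibre is singular along an orbit of the Hamiltonian flow of $p_1$, with transversal singularity $g$. In general $f$ is called \emph{pyramidal} if the singular locus of its special fibre is a finite union of orbits.

Let $V$ be the Milnor fibre of a pyramidal germ and put $d=2(n-k)+1$. Consider the following conditions on the singular fibres, each required outside an analytic subset of codimension at least two in $\C^k$.
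\begin{itemize}
\item[(M1)] The transversal singularities are of Morse type.
\item[(M2)] The singular locus of the fibre is connected.
\end{itemize}
The main theorem of \cite{G1} says that, under (M1) and (M2), vanishing cycles freely generate $H_d(V)$, and the rank is the multiplicity of the discriminant. The axiomatic version in \cite{G2} keeps both conditions. For $k=n$, the rank is computed in \cite{GvS} assuming the existence of an infinitesimally versal Lagrangian deformation. It is conjectured in \cite[\S2.3]{G1} that, outside a set of infinite codimension, every involutive germ has a deformation whose unfolding is pyramidal and satisfies (M1) and (M2).

We assume neither condition and prove the following.
\begin{enumerate}
\item The group $H_d(V)$ is the direct sum of the coinvariants of the transversal Milnor lattices under finite symplectic groups. Its rank is given by an explicit formula, and equals the multiplicity of the discriminant \emph{only} under (M1) and (M2).
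\item For $k=n$, vanishing cycles freely generate $H_1(V)$.
\item For every $k$, the torsion of $H_d(V)$ is a $2$-group, and vanishing cycles freely generate the quotient by it. There is no torsion if the transversal singularities have corank at most three.
\item The conjecture is false. It fails for every involutive germ with the $6$-jet of a certain H\'enon--Heiles system. So these results cannot be reduced to the Morse case by deforming $f$.
\end{enumerate}
We do not decide whether $2$-torsion occurs for some germ with $1<k<n$. Remark \ref{R:torsion} shows that the transversal singularity and its symmetry group alone do not exclude it.

Comparing $V$ with the Milnor fibre of a generic projection of $f$ is Garay's idea. Invariants and coinvariants of transversal monodromy are familiar from non-isolated hypersurface singularities \cite{Si,MPT,Sa}. Our treatment of finite groups uses ideas of Wall \cite{W} and Roberts \cite{R}, and the counterexample uses the holonomy method of Ziglin \cite{Z}.

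Homology has coefficients in $\Z$. For standard facts on isolated critical points we refer to \cite{AGV}.

\section{The Milnor fibre of a pyramidal map}

\subsection{Pyramidal maps}
Let $f$ be an involutive germ with a critical point at the origin. Write $X_i$ for the Hamiltonian field of $f_i$, and $C^j$ for the set where $f$ has rank $j$. Put $C=\bigcup_{j<k}C^j$ and $V_0=f^{-1}(0)$.

\begin{definition}
The germ $f$ is \emph{pyramidal} if $\dim(C^j\cap V_0)\le j$ near the origin for every $j<k$.
\end{definition}

By semicontinuity of the fibre dimension on $C^0\cup\dots\cup C^j$, the same bounds hold for all fibres of a small representative.

Consider a point of rank $j<k$, at which $df_1,\dots,df_j$, say, are independent. Near it there are Darboux coordinates $(q,p,z)\in\C^j\times\C^j\times\C^{2n-2j}$ with
\begin{equation}\label{E:normal}
f=(p_1,\dots,p_j,g(p,z)).
\end{equation}
The intersection of $C^j$ with the fibre through the point is locally $\C^j\times Z$, where $Z$ is an analytic germ in the $z$-space. Pyramidality forces $Z$ to be a point. Hence $C^j\cap f^{-1}(t)$ is a manifold whose tangent spaces are spanned by the $X_i$. Its components are the \emph{critical orbits}. The flows preserve $f$, so the image of $df$ is constant along each orbit.

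\begin{remark}
This fibrewise property is the one used in the proofs of \cite{G1} and taken as the definition in \cite{G2}. The inequalities $\dim C^j\le 2j$ printed in \cite{G1} do not suffice to define a Milnor fibre. The map $(p_1,p_2^2+p_1q_2)$ satisfies them and has $0$ as its only critical value. Yet for small $t\ne0$ its fibre over $(t,0)$ is connected, and its fibre over $(0,t)$ is not.
\end{remark}

From now on $f$ is pyramidal.

\subsection{Standard representatives}
Let $B_\e\subset\C^{2n}$ be the closed ball of radius $\e$.

\begin{lemma}\label{L:field}
There is $\e_0>0$ with the following property. For $0<\e'\le\e\le\e_0$ there are a neighbourhood $T$ of $0\in\C^k$ and a real vector field $\theta$, defined near $f^{-1}(T)\cap\{\e'\le|x|\le\e\}$, such that $\theta f=0$ and $\theta|x|=1$.
\end{lemma}

\begin{proof}
By the curve selection lemma, for small $\e_0$ the function $|x|$ has no critical point with $0<|x|\le\e_0$ on any of the manifolds $C^j\cap V_0$, $j\le k$. Near each such point there is therefore a real vector field killing $f$ and transverse to the spheres. At a regular point this is clear, and at a critical point we take the real field underlying a suitable combination $\sum c_iX_i$. Normalise these fields and glue them near the compact set $V_0\cap\{\e'\le|x|\le\e\}$. The resulting domain contains the required set when $T$ is small.
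\end{proof}

The flow of $\theta$ preserves $f$, hence also its rank. So the germ of the \emph{discriminant} $\Sigma=f(C\cap B_\e)$ does not depend on $\e$. By Ehresmann's theorem, $B_\e\cap f^{-1}(T)\to T$ is a locally trivial fibration outside $\Sigma$. Its fibre is the \emph{Milnor fibre} $V$, which is also independent of $\e$.

\begin{lemma}
The discriminant is the germ of an analytic hypersurface.
\end{lemma}

\begin{proof}
First, $C^{k-1}$ is dense in $C$. Otherwise $C=C^j$ near some point of $C$, with $j\le k-2$. Fix $p$ in \eqref{E:normal} at its value at that point. The critical locus of $g(p,\cdot):\C^{2n-2j}\to\C^{k-j}$ is determinantal, so it has dimension at least $k-j-1\ge1$. On it $d_zg=0$, so $g$ is constant on it. This contradicts the fact that $Z$ is a point.

Near a point of rank $k-1$, the set $C$ is given by the $2(n-k+1)$ equations $d_zg=0$, which have isolated solutions for fixed $(q,p)$. Thus $C$ has pure dimension $2k-2$. By density and semicontinuity, the fibres of $f|_C$ have pure dimension $k-1$. Remmert's rank theorem \cite[Ch.~V]{L} now shows that $f$ maps suitable arbitrarily small neighbourhoods of $0$ in $C$ onto locally analytic sets of pure dimension $k-1$. Their germ is $\Sigma$, since $\Sigma$ is independent of $\e$.
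\end{proof}

We give $\Sigma$ its reduced structure.

\subsection{Forgetting one component}\label{S:A}
The set $V_0\cap B_{\e_0}$ contains finitely many critical orbits, because the sets $C^j\cap V_0\cap B_{\e_0}$ are semianalytic and relatively compact. We can therefore choose linear coordinates on $\C^k$ whose last axis lies neither in the tangent cone of $\Sigma$ nor in the image of $df$ at any point of $C\cap V_0$.

Then $f'=(f_1,\dots,f_{k-1})$ is pyramidal. Indeed, a critical point of $f'$ in its zero fibre is critical for $f$. It lies in $V_0$, since the last axis meets $\Sigma$ only at $0$. At such a point $f$ and $f'$ have the same rank, by the choice of the axis.

Fix $\e$ small for both $f$ and $f'$, then a small disc $D=\{|t|\le\eta\}$, and then a much smaller $\tau\in\C^{k-1}$ outside the discriminant of $f'$. Put
$$A=B_\e\cap f^{-1}(\{\tau\}\times D),\qquad V=B_\e\cap f^{-1}(\tau,\eta).$$
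For $\tau$ outside a hypersurface, the disc $\{\tau\}\times D$ meets $\Sigma$ in exactly $\mult_0\Sigma$ points.

\begin{lemma}\label{L:A}
The space $A$ is homotopy equivalent to the Milnor fibre of $f'$. For $k=1$ it is contractible.
\end{lemma}

\begin{proof}
Write $A=A(\e,\eta)$ and $A(\e,\infty)=B_\e\cap f'^{-1}(\tau)$. Choose $\e'\le\e$ such that $|f_k|\le\eta$ on $B_{\e'}$. Choose $\eta'\le\eta$ so small that Lemma \ref{L:field} applies to $f,\e',\e$ over a neighbourhood of $\{0\}\times\{|t|\le\eta'\}$. For small $\tau$, consider
$$A(\e',\eta')\subset A(\e',\infty)\subset A(\e,\eta)\subset A(\e,\infty).$$
The second space is a deformation retract of the fourth, by Lemma \ref{L:field} for $f'$. The third retracts by deformation onto $A(\e,\eta')$, since $f_k$ is a fibration over $\eta'\le|t|\le\eta$. It then retracts onto the first, by Lemma \ref{L:field} for $f$. So the middle inclusion has both a left and a right homotopy inverse, and all three inclusions are homotopy equivalences.
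\end{proof}

\section{Holonomy of the critical orbits}

\subsection{Transversal singularities and vanishing cycles}
Put $m=n-k+1$, so that $d=2m-1$. Along $A$ the map $f'$ is a submersion. Hence $C\cap A$ is a finite disjoint union of critical orbits $\Delta_1,\dots,\Delta_r$ of complex dimension $k-1$. They are compact manifolds with boundary, transverse to $\partial B_\e$.

Near a point of $\Delta_i$, formula \eqref{E:normal} gives coordinates $(q,z)$ on $f'^{-1}(\tau)$ in which
$$f_k=s_i+g_i(z),\qquad g_i:(\C^{2m},0)\to(\C,0).$$
The germ $g_i$ has an isolated critical point, and is the \emph{transversal singularity} of $\Delta_i$.

The sets $z=\mathrm{const}$ are the local orbits of $X_1,\dots,X_{k-1}$. So a change of chart acts on $z$ by a symplectic map, independent of $q$, which matches the transversal singularities. Composing these maps along the loops of $\Delta_i$ gives the \emph{holonomy group} $\Gamma_i$. It consists of germs of symplectic automorphisms of $(\C^{2m},0)$ preserving $g_i$.

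For an isolated critical point $g$ on $\C^{2m}$, with Milnor ball $B$ and Milnor fibre $F$, write
$$\Lambda(g)=H_{2m}(B,F)=H_d(F)\simeq\Z^{\mu(g)}.$$
Put $\Lambda_i=\Lambda(g_i)$. If a group $G$ acts on $\Lambda$, the group of coinvariants $\Lambda_G$ is the quotient of $\Lambda$ by the span of the elements $\sigma v-v$.

Choose a distinguished system of paths in $D$ from $\eta$ to the critical values, one path for each value. Transport along these paths gives maps
$$\xi_i:\Lambda_i\to H_d(V).$$

\begin{definition}
A \emph{vanishing cycle} of $f$ is the image under some $\xi_i$ of a vanishing cycle of $g_i$, that is, of the class of a sphere which vanishes along a path in a Morsification of $g_i$.
\end{definition}

Under (M1) these are the vanishing cycles of \cite{G1}.

\subsection{Reduction to a finite group}
The group $\Gamma_i$ may be infinite. A standard argument on symmetries of singularities (compare \cite[Ch.~13]{He}) replaces it by a finite linear group.

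\begin{proposition}\label{P:finite}
Let $\Gamma$ be a group of germs of symplectic automorphisms preserving a germ $g$ with an isolated critical point. There are a finite group $G\subset Sp(2m,\C)$, a $G$-invariant polynomial $\tilde g$ right equivalent to $g$, and an isomorphism $\Lambda(g)\simeq\Lambda(\tilde g)$ under which $\Gamma$ and $G$ induce the same group of automorphisms.
\end{proposition}

\begin{proof}
Take $N=\mu(g)+1$, and let $\mathcal E$ be the affine space of germs with the same $N$-jet as $g$. By finite determinacy they are all right equivalent to $g$. In a holomorphic family with constant Milnor number, the Milnor lattices form a local system. Using segments and triangles in $\mathcal E$, we get compatible identifications of all the lattices $\Lambda(h)$, $h\in\mathcal E$. They are locally constant along any holomorphic family $h_u$ in $\mathcal E$, as the family $(1-t)g+th_u$ shows.

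The automorphism germs preserving the $N$-jet of $g$ act affinely on $\mathcal E$, and hence act on $\Lambda(g)$. This action is locally constant in holomorphic families of automorphisms. Let $S$ be the linear algebraic group of their $N$-jets. Two lifts of a jet are joined by a line of lifts, and the polynomial lift depends holomorphically on the jet. So the action factors through the group of components of $S$.

Let $\overline\Gamma$ be the Zariski closure of the image of $\Gamma$ in $S$. The linear parts of its elements are symplectic. Every complex linear algebraic group has a finite subgroup meeting all its components \cite[Lemme 5.11]{BS}. Let $G$ be such a subgroup of $\overline\Gamma$. Then $G$ and $\Gamma$ induce the same automorphisms of $\Lambda(g)$.

The jet $\psi=|G|^{-1}\sum_{\sigma\in G}(d_0\sigma)^{-1}\circ\sigma$ is tangent to the identity and conjugates each $\sigma\in G$ to $d_0\sigma$. Identify $G$ with its group of linear parts, and let $\tilde g$ be the Taylor polynomial of order $N$ of $g\circ\psi^{-1}$.
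\end{proof}

Choose such a pair $(G_i,\tilde g_i)$ for each $(\Gamma_i,g_i)$, and put
$$\nu_i=\frac1{|G_i|}\sum_{\sigma\in G_i}\mu\bigl(\tilde g_i|_{\Fix\sigma}\bigr),$$
with the convention $\mu=1$ on the zero space. At a fixed point of $\sigma$, the differential $d\tilde g_i$ vanishes on the invariant complement of $\Fix\sigma$. So each restriction has an isolated critical point at $0$, and every term of the sum is a positive integer. Consequently
\begin{equation}\label{E:nu}
\nu_i\ge1,\quad\text{with equality if and only if $g_i$ is of Morse type.}
\end{equation}

\subsection{Statement of the main theorem}

\begin{theorem}\label{T:main}
Let $f:(\C^{2n},0)\to(\C^k,0)$ be a pyramidal involutive germ with Milnor fibre $V$, and let $d=2(n-k)+1$.
\begin{enumerate}
\item The reduced homology of $V$ vanishes in degrees less than $d$, and the maps $\xi_i$ induce an isomorphism
$$\bigoplus_{i=1}^r(\Lambda_i)_{G_i}\ \xrightarrow{\ \sim\ }\ H_d(V).$$
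The $i$-th summand has rank $\nu_i$.
\item The torsion subgroup of $H_d(V)$ is a $2$-group. The quotient by it has a basis of vanishing cycles.
\item If $k=n$, then $H_1(V)$ is freely generated by vanishing cycles. The same holds for $H_d(V)$ and any $k$ if, for each $i$, either the Hessian of $g_i$ has corank at most $3$, or a Sylow $2$-subgroup of $G_i$ preserves a non-degenerate quadratic form on $\C^{2m}$.
\end{enumerate}
\end{theorem}

The vanishing below degree $d$ is already in \cite{G1}. The next statement contains the main theorem of that paper, together with a converse.

\begin{corollary}
The rank of $H_d(V)$ is at least $\mult_0\Sigma$. Equality holds if and only if $f$ satisfies {\rm(M1)} and {\rm(M2)}. In that case, for generic $\tau$, the cycles vanishing along any distinguished system of paths form a basis of $H_d(V)$.
\end{corollary}

\begin{proof}
For $\tau$ outside a hypersurface there are $\mult_0\Sigma$ critical values, so
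$$\operatorname{rank}H_d(V)=\textstyle\sum_i\nu_i\ge r\ge\mult_0\Sigma.$$
By \eqref{E:nu}, equality throughout means that each critical value carries a single orbit, and that this orbit is transversally Morse. The left side does not depend on $\tau$, and $\Sigma\to\C^{k-1}$ is a finite map. So equality is equivalent to (M1) and (M2). Each summand is then $\Lambda_i=\Z$.
\end{proof}

\subsection{A counterexample to the genericity conjecture}
On $\C^4$, with the form $dq\wedge dp+dx\wedge dy$, let
\begin{align*}
H&=\tfrac12(p^2+y^2)+x^2q+\tfrac{16}3q^3,\\
K&=3y^4+12x^2qy^2-4x^3yp-4x^4q^2-\tfrac23x^6.
\end{align*}
This is the integrable H\'enon--Heiles system of \cite{GDP,Ha}, known as the Kaup--Kupershmidt case. It differs from the one treated in \cite{G2}. The flow of $H$ is
$$\dot q=p,\qquad\dot p=-x^2-16q^2,\qquad\dot x=y,\qquad\dot y=-2xq,$$
and substitution gives $\dot K=0$.

A \emph{deformation} of an involutive germ $\tilde f$ is a holomorphic family $\tilde f_w$, $w\in(\C^e,0)$, of involutive maps with $\tilde f_0=\tilde f$. Its \emph{unfolding} is the involutive map $(\tilde f_w,w)$ on the product of the source with $T^*\C^e$.

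\begin{theorem}\label{T:counter}
Every involutive germ $\tilde f:(\C^4,0)\to(\C^2,0)$ with the same $6$-jet as $(H,K)$ is pyramidal. It has no deformation whose unfolding satisfies {\rm(M1)}.
\end{theorem}

Since a finite jet forces the failure, the exceptions to the conjecture do not form a set of infinite codimension among involutive germs.

\begin{proof}
\emph{Pyramidality of $(H,K)$.} The origin is the only critical point of $H$, so $C^0=\{0\}$. On $q=0$ we have, in the coordinates $(q,p,x,y)$,
$$dH=(x^2,p,0,y),\qquad dK=(12x^2y^2,\,-4x^3y,\,-12x^2yp-4x^5,\,12y^3-4x^3p).$$
If these are dependent and $x\ne0$, then $dK=12y^2dH$. The fourth entry gives $p=0$, and the third then gives $x=0$, a contradiction. It follows that
\begin{equation}\label{E:axes}
C\cap\{q=0\}=\{q=x=py=0\}.
\end{equation}
This set meets $H=0$ only at the origin. Hence $\dim(C\cap V_0)\le1$.

\emph{An orbit with quaternion holonomy.} The orbit $\Delta=\{x=y=0,\ H=1\}$ is an elliptic curve with one puncture. It is parametrised by $q=-\frac38\wp(t)$, $p=\dot q$, where $\wp'^2=4\wp^3+\frac{128}9$. Let $\alpha,\beta$ be the holonomy maps of two loops which generate $\pi_1(\Delta)$ and whose commutator encircles the puncture.

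Their linear parts $a,b\in SL_2(\C)$ are monodromy matrices of the variational equation $\ddot x=\frac34\wp(t)x$. This Lam\'e equation has exponents $\frac32$ and $-\frac12$ at $t=0$. So $aba^{-1}b^{-1}$ has $-1$ as a double eigenvalue.

On the transversal $q=0$, near $p=\sqrt2$, the function $K$ becomes
$$g=3y^4-4\sqrt2\,x^3y+\text{terms of higher order}.$$
The quartic has four distinct linear factors. Thus $\mu(g)=9$, and the group generated by $a,b$ is finite because it preserves the quartic. Hence $ab=-ba$. Both matrices then have trace zero, so $a^2=b^2=-1$, and they generate the quaternion group $Q_8$.

Conjugation by homotheties deforms $g$ to its quartic part with constant Milnor number, and deforms $\alpha,\beta$ to $a,b$. So the holonomy acts on $\Lambda(g)$ through $Q_8$.

\emph{Rescaling.} Let $\tilde f_w=(\tilde H_w,\tilde K_w)$ be a deformation of $\tilde f$. The map $\rho_\lambda(q,p,x,y)=(\lambda^2q,\lambda^3p,\lambda^2x,\lambda^3y)$ multiplies the symplectic form by a constant. So
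$$f_{\lambda,w}=\bigl(\lambda^{-6}\tilde H_{\lambda^{13}w}\circ\rho_\lambda,\ \lambda^{-12}\tilde K_{\lambda^{13}w}\circ\rho_\lambda\bigr)$$
is involutive. Monomials of degree at least $7$ have weight at least $14$. Hence, near any compact subset of $\C^4$, this family extends holomorphically to $\lambda=0$ with value $(H,K)$. By semicontinuity of dimension, $f_{\lambda,0}$ is pyramidal at the origin for small $\lambda$. Therefore $\tilde f$ is pyramidal.

\emph{Persistence of a degenerate point.} Let $u=(\lambda,w,h)$ be close to $(0,0,1)$. On the level $h$ of the first component of $f_{\lambda,w}$, follow the Hamiltonian orbits of this component near the two loops. This gives symplectic maps $\alpha_u,\beta_u$ of the transversal $q=0$, close to $\alpha,\beta$. They preserve the restriction $g_u$ of the second component, which is a deformation of $g$.

Suppose that all critical points of $g_u$ near $0$ are of Morse type. There are nine of them. After choosing one path to each critical value, they index a basis of $\Lambda(g)$. The maps $\alpha_u,\beta_u$ permute the nine points. As they preserve $g_u$, they permute the basis in the same way, up to sign.

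By continuity, their action on $\Lambda(g)$ is that of $\alpha,\beta$. So the permutations generate a quotient of $Q_8$, and since nine is odd they have a common fixed point. There the differentials of $\alpha_u,\beta_u$ have determinant one and preserve the Hessian of $g_u$. They commute, because $SO_2(\C)$ is abelian. But they are close to $a,b$, which anticommute. This is a contradiction.

So $g_u$ has a degenerate critical point for every $u$ near $(0,0,1)$. Fix a small $\lambda\ne0$ and let $(w,h)$ vary. We obtain non-Morse critical values of the unfolding, in $\C^{e+2}$, whose projection to the coordinates $(\tilde H,w)$ contains an open subset of $\C^{e+1}$. The corresponding critical points tend to the origin as $\lambda\to0$. Hence (M1) fails for every representative.
\end{proof}

\begin{example}
We compute $H_1(V)$ for $(H,K)$ itself. By \eqref{E:axes} and weighted homogeneity, $(H,q)$ is finite on $C$. So every critical orbit in $H=1$ meets $q=0$. There are two such orbits, namely $\Delta$ and
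$$\{q=-x^4/24,\quad p=-x^3y/6,\quad y^2=2+x^6/36\}.$$
For the first, $\nu=(9+7)/8=2$. For the second, the restriction of $K$ to the transversal $x=0$ is $3(2-p^2-\frac{32}3q^3)^2$. This is a cusp, so $2\le\nu\le\mu=2$. Thus $H_1(V)=\Z^4$. The discriminant $K(K-12H^2)=0$ has multiplicity $2$, while the transversal Milnor numbers add up to $11$.
\end{example}

\section{Proof of the main theorem}

\subsection{The homology of the pair $(A,V)$}

\begin{lemma}\label{L:pair}
We have $H_j(A,V)=0$ for $j<2m$. The transversal slices and the chosen paths induce an isomorphism $\bigoplus_i(\Lambda_i)_{\Gamma_i}\to H_{2m}(A,V)$.
\end{lemma}

\begin{proof}
The map $f_k:A\to D$ is proper, and is a locally trivial fibration away from its critical values. For a critical value $s$, let $V_s$ be the fibre and $A_s$ the preimage of a small open disc centred at $s$. Let $A_s^+\subset A_s$ be the part where $\operatorname{Re}(f_k-s)>0$. We may assume that the path arrives at $s$ from this side. Homotopy and excision give
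$$H_j(A,V)=\bigoplus_sH_j(A_s,A_s^+).$$

Take cohomology with coefficients in $E=\Q/\Z$. Put
$$\mathcal F=\bigl(R\Gamma_{\{\operatorname{Re}(f_k-s)\le0\}}E_A\bigr)\big|_{V_s}.$$
Shrinking the disc does not change the homotopy type of $(A_s,A_s^+)$, and the sets $A_s$ form a basis of neighbourhoods of the compact set $V_s$. Therefore
$$H^j(A_s,A_s^+;E)=\mathbb H^j(V_s,\mathcal F).$$

At a regular point of $V_s$, the map $f_k$ is locally a projection, so the stalk of $\mathcal F$ is zero. By Lemma \ref{L:field}, this is also true at regular points on the boundary.

Near a point of $\Delta_i\subset V_s$, the space $A$ is the product of a real ball or half-ball with a neighbourhood of $0\in\C^{2m}$, and $f_k=s+g_i(z)$. At a boundary point this holds because $|x|$ is a submersion on $\Delta_i$. It can thus replace one of the real $q$-coordinates, with $z$ unchanged. By Milnor's theorem, the only cohomology sheaf of $\mathcal F$ along $\Delta_i$ is in degree $2m$. It is a local system with fibre $\Hom(\Lambda_i,E)$. Its transition maps come from the changes of the coordinate $z$, so its monodromy is given by the holonomy. We obtain
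$$H^j(A,V;E)=\bigoplus_iH^{j-2m}\bigl(\Delta_i,\Hom(\Lambda_i,E)\bigr).$$

This group vanishes for $j<2m$. For $j=2m$, restriction to the slices identifies it with $\bigoplus_i\Hom((\Lambda_i)_{\Gamma_i},E)$. The lemma follows, since $H^j(\,\cdot\,;E)=\Hom(H_j(\,\cdot\,),E)$ and the functor $\Hom(\,\cdot\,,E)$ is exact and faithful.
\end{proof}

We prove part (1) of Theorem \ref{T:main} by induction on $k$. If $k=1$, or if $f'$ is a submersion at $0$, then $A$ is contractible. Otherwise, Lemma \ref{L:A} and the induction hypothesis for $f'$ give $\tilde H_j(A)=0$ for $j<d+2$. In all cases
$$\tilde H_j(V)\simeq H_{j+1}(A,V)\qquad\text{for } j\le d.$$
Lemma \ref{L:pair} and Proposition \ref{P:finite} now give the vanishing and the isomorphism.

For the rank, take a $G_i$-invariant Milnor pair $(B,F)$ of $\tilde g_i$. By the Lefschetz formula for periodic maps, the trace of $\sigma\in G_i$ on $H_{2m}(B,F)$ is $\chi(B^\sigma)-\chi(F^\sigma)$. The space $\Fix\sigma$ is symplectic, hence of even dimension, so this trace is $\mu(\tilde g_i|_{\Fix\sigma})$. The rank of the coinvariants is the average of the traces, which is $\nu_i$.

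\subsection{Torsion in the coinvariants}
Call a representation \emph{orthogonal} if it preserves a non-degenerate quadratic form.

\begin{lemma}\label{L:torsion}
Let a finite group $P$ act linearly on $\C^{2m}=U\oplus R$, with determinant one on each summand. Suppose that $R$ is orthogonal and $\dim U\in\{0,2\}$. Then $\Lambda(g)_P$ is torsion free for every invariant germ $g$ with an isolated critical point.
\end{lemma}

\begin{proof}
We use induction on $\mu(g)$, for all such groups at once. Let $Q$ be an invariant non-degenerate form on $R$. For small generic $c$, the Hessian of $g_c=g+cQ$ at $0$ is non-degenerate on $R$.

Choose one path to each critical value of $g_c$. This splits $\Lambda(g)$ into the Milnor lattices of the critical points of $g_c$. Since $P$ preserves $g_c$, it permutes the summands. Hence
$$\Lambda(g)_P=\bigoplus_x\Lambda(g_c,x)_{P_x},$$
where $x$ runs over representatives of the $P$-orbits of critical points and $P_x$ is the stabiliser. The origin is still critical, so each $x\ne0$ has Milnor number less than $\mu(g)$. Translation by $x$ commutes with $P_x$, so the induction hypothesis applies to these summands.

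At the origin, the equivariant Morse lemma with parameters gives $g_c\sim g_0(u)+Q'(r)$, with $Q'$ non-degenerate on $R$. By the Thom--Sebastiani theorem, the Milnor lattice is $\Lambda(g_0)\otimes\Lambda(Q')$. The group $P$ acts trivially on $\Lambda(Q')=\Z$, because it acts on $R$ through the connected group $SO(Q')$. This settles the case $U=0$.

Now let $\dim U=2$, and let $\bar P$ be the image of $P$ in $SL_2(\C)$. It acts freely on $U\setminus\{0\}$, hence on the Milnor fibre of $g_0$. That fibre is a connected surface with non-empty boundary, so it retracts equivariantly onto a graph with a free action. The cellular chains of the graph give an exact sequence
$$0\to\Lambda(g_0)\to C_1\to C_0\to\Z\to0,$$
with $C_0,C_1$ free over $\Z[\bar P]$. So the kernel of $\Lambda(g_0)_{\bar P}\to(C_1)_{\bar P}$ is $H_2(\bar P,\Z)$. By Hopf's theorem this group is a quotient of $H_2(S^3/\bar P)$. By Poincar\'e duality, $H_2(S^3/\bar P)\simeq\Hom(\bar P,\Z)=0$. Thus $\Lambda(g_0)_{\bar P}$ embeds in the free abelian group $(C_1)_{\bar P}$.
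\end{proof}

Let $\ell$ be a prime and $P$ a Sylow $\ell$-subgroup of $G_i$. The transfer $(\Lambda_i)_{G_i}\to(\Lambda_i)_P$, followed by the projection, is multiplication by the index of $P$. So $(\Lambda_i)_{G_i}$ has no $\ell$-torsion whenever Lemma \ref{L:torsion} applies to $P$.

Write $\C^{2m}=U\oplus R$ as representations of $P$, with $R$ orthogonal of maximal dimension. The representation $U$ is self-dual, since $\C^{2m}$ and $R$ are. It has no non-zero orthogonal subrepresentation, and in particular none of the form $W\oplus W^*$. So its irreducible summands are self-dual and not orthogonal, hence symplectic and of even dimension. It follows that $P$ has determinant one on $U$, and therefore on $R$. Lemma \ref{L:torsion} applies in each of the following cases.
\begin{itemize}
\item If $\ell$ is odd, all irreducible representations of $P$ have odd dimension, so $U=0$.
\item If $P$ preserves a non-degenerate quadratic form, then $U=0$.
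\item If $g_i$ has corank at most $3$, then so does $\tilde g_i$. An invariant complement of the kernel of its Hessian is orthogonal. So $\dim U\le3$, and $\dim U\in\{0,2\}$. This covers $k=n$, where $2m=2$.
\end{itemize}
This proves the assertions about torsion in parts (2) and (3).

\subsection{A basis of vanishing cycles}
Let $g$ be an isolated critical point in an even number of variables, with $\mu(g)\ge2$. The intersection form on $\Lambda=\Lambda(g)$ is skew-symmetric and non-zero, and the vanishing cycles generate $\Lambda$. Let $\iota:\Lambda\to\Hom(\Lambda,\Z)$ be the map given by this form. We use the following theorem of Janssen (\cite{J}; see \cite[Theorem 31]{E}).
\begin{quote}
An element $v\in\Lambda$ is a vanishing cycle if and only if $\iota v$ is primitive and $v$ is congruent to a vanishing cycle modulo $2\Lambda$.
\end{quote}

\begin{lemma}\label{L:basis}
Let $\pi:\Lambda\to\Z^\nu$ be surjective, with $\nu\ge2$. There are vanishing cycles $v_1,\dots,v_\nu$ whose images form a basis of $\Z^\nu$.
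\end{lemma}

\begin{proof}
Choose vanishing cycles $\delta_1,\dots,\delta_\nu$ whose images form a basis modulo $2$. By Janssen's theorem it suffices to find $v_j\in\delta_j+2\Lambda$ such that the $\pi v_j$ form a basis and each $\iota v_j$ is primitive. For any $v_j$ in this coset, neither $\pi v_j$ nor $\iota v_j$ is divisible by $2$.

We first construct $v_1$. Both $\pi$ and $\iota$ have rank at least two, and the elements of $\Lambda$ with primitive image under $\pi$ are Zariski dense. So there is $b\in\Lambda$ such that $\pi b$ is primitive and both pairs $(\pi\delta_1,\pi b)$ and $(\iota\delta_1,\iota b)$ are linearly independent.

Consider $v_1=\delta_1+2cb$ with $c\in\Z$, and an odd prime $\ell$. At most one residue of $c$ modulo $\ell$ makes $\pi v_1$ divisible by $\ell$, because $\pi b$ is primitive. At most one makes $\iota v_1$ divisible by $\ell$, because $\iota\delta_1$ is primitive. By linear independence, such residues exist for only finitely many $\ell$. Since $\ell\ge3$, the Chinese remainder theorem gives a $c$ avoiding all of them. Then $\pi v_1$ and $\iota v_1$ are primitive.

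The map $GL_{\nu-1}(\Z)\to GL_{\nu-1}(\Z/2)$ is onto. So $\pi v_1$ can be completed to a basis of $\Z^\nu$ congruent to $(\pi\delta_j)$ modulo $2$. For $j\ge2$, lift the $j$-th vector of this basis to $w_j\in\delta_j+2\Lambda$. Put $v_j=w_j+2c_jv_1$. For any integers $c_j$, the $\pi v_j$ form a basis.

Write $\iota w_j=(x_1,x')$ in a basis of $\Hom(\Lambda,\Z)$ starting with $\iota v_1$. If $x'=0$, then $x_1$ is odd, and we choose $c_j$ with $x_1+2c_j=1$. Otherwise we choose $c_j$ with $x_1+2c_j\equiv1$ modulo each odd prime dividing $x'$. In both cases $\iota v_j$ is primitive.
\end{proof}

If $\nu_i\ge2$, apply Lemma \ref{L:basis} to the projection of $\Lambda_i$ onto its coinvariants modulo torsion. If $\nu_i=1$, then by \eqref{E:nu} the lattice $\Lambda_i=\Z$ is generated by a vanishing cycle, and it equals its coinvariants. By part (1), the images of all these cycles form a basis of $H_d(V)$ modulo torsion. This completes the proof of Theorem \ref{T:main}. \qed

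\begin{remark}\label{R:torsion}
In corank four, the coinvariants of a Milnor lattice under a finite symplectic group can have torsion. Let $Q_8\subset SL_2(\C)$ preserve $g_0=x^4+y^4$. Take
$$g=g_0(z)+g_0(z'),\qquad G=\{(\sigma,\pm\sigma):\sigma\in Q_8\}\subset Sp(4,\C).$$
Put $L=\Lambda(g_0)_{\{\pm1\}}$ and $J=Q_8/\{\pm1\}\simeq(\Z/2)^2$. Then $\Lambda(g)_G=(L\otimes L)_J$.

The variation isomorphism identifies $\Lambda(g_0)$ equivariantly with the first cohomology of a graph with a free $Q_8$-action. So $L$ is the first cohomology of the quotient graph by $\pm1$. This gives an exact sequence $0\to\Z\to M_0\to M_1\to L\to0$, with $M_0,M_1$ free over $\Z[J]$. By dimension shifting in Tate cohomology, the torsion of $\Lambda(g)_G$ is
$$\hat H^{-1}(J,L\otimes L)\simeq H^3(J,\Z)\simeq\Z/2.$$
We do not know whether such a pair $(G,g)$ arises from a critical orbit of a pyramidal germ.
\end{remark}

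\end{document}
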